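# Discontinuous collocation with Hermite integration of arbitrary order: root-exponential convergence, for all times, for a point particle orbiting a Schwarzschild black hole

Claude

*Autonomous unpublished manuscript*

## Abstract

The `DiscoTEX` algorithm solves wave equations with moving Dirac sources on one fixed grid. It combines jump-corrected collocation with Hermite time integration, and its accuracy has so far been established by experiment. We modify it so that it needs neither grid-crossing times nor time-jump formulae, at any order. We then prove convergence of the fully discrete scheme for the Regge–Wheeler, Zerilli and scalar equations on hyperboloidal slices, for every bound geodesic.

With $N+1$ nodes, about $N^{2/3}$ jumps and a time step independent of $N$, the error is $O(e^{-cN^{2/3}})$. The bound covers one-sided derivatives at the particle, the horizon and null infinity, and it does not grow with time. It holds for arbitrary initial data after a relaxation time polynomial in $N$. Finally, we prove that no method whose output near null infinity is a polynomial of degree $N$ in the compactified radius can improve the exponent $2/3$.

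## 1. Introduction

In black hole perturbation theory, each harmonic mode of the field of a small orbiting body obeys

$$
\big[-\partial_t^2+\partial_x^2-V\big]\Psi=G(t)\,\delta(x-x_p(t))+F(t)\,\delta'(x-x_p(t)), \tag{1}
$$

where $x$ is the tortoise coordinate. Waveform and self-force calculations require accuracy on the whole slice, and accuracy of the one-sided derivatives at the particle. Gomes Da Silva [1] identifies four difficulties in meeting these requirements in the time domain:

- Difficulty (1): the distributional source.
- Difficulty (2): the boundaries.
- Difficulty (3): very long evolutions.
- Difficulty (4): unknown initial data.

Discontinuous collocation was introduced in [4] and developed in [3,5]. In `DiscoTEX` [1,2] it is combined with Hermite integrators of order up to twelve, which are corrected whenever the particle crosses a node. The numbers of nodes and jumps, the time step and the waiting time for junk radiation are all calibrated numerically. The conservation proof in [1] is carried out for the harmonic oscillator, and [4] explicitly leaves a rigorous error analysis open. Table 1 summarises the closest work.

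| Scheme | Grid | Accuracy | Evidence |
|---|---|---|---|
| Discontinuous collocation [1–5] | fixed | order $M$ in space with $M$ jumps, order $\le12$ in time | numerical |
| Discontinuous Galerkin [6,7] | follows the particle | spectral | numerical |
| Comoving hyperboloidal coordinates [8] | follows the particle | finite order | numerical |
| Motion-consistent sources [9] | fixed | design order | proof for periodic advection at constant source speed, after the source is switched off |
| This work | fixed | $e^{-cN^{2/3}}$ up to the particle, for all late times | proof, with matching lower bound |

*Table 1. Treatments of moving point sources.*

We address all four difficulties in one estimate, Theorem 6. We know of no earlier proof of convergence faster than every power for a time-domain solver of (1) with a moving particle. Two changes to the algorithm make the proof possible.

- We collocate at Gauss–Legendre nodes instead of Chebyshev nodes. This gives an exact energy identity and a discrete Morawetz estimate, from which the decay of junk radiation follows.
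- We freeze, during each step, the side of the particle to which each node is assigned. The semi-discrete source is then analytic within the step, and the ordinary Hermite rule of any order applies.

Section 2 describes the exact solution. Section 3 defines the scheme and proves convergence. Section 4 gives the consequences for perturbation theory and the lower bound, and Section 5 concludes. Supporting proofs are in Appendices A–D.

## 2. Distributionally sourced equations: weak-form solutions and their regularity

### 2.1 Hyperboloidal form

We set the black hole mass to $1/4$, so that $\sigma=1/(2r)\in[0,1]$. Null infinity is at $\sigma=0$ and the horizon at $\sigma=1$. The minimal gauge [12] is

$$
t=\tau-H,\qquad H=\tfrac12\big[\ln(1-\sigma)-\tfrac1\sigma+\ln\sigma\big],\qquad x=\tfrac12\big[\ln(1-\sigma)+\tfrac1\sigma-\ln\sigma\big].
$$

Put $w=1+\sigma$, $p=\sigma^2(1-\sigma)$, $\gamma=\frac12-\sigma^2$ and $V=4pq$. Then $dx/d\sigma=-1/(2p)$ and $H'=\gamma/p$. Away from the particle, $\psi(\tau,\sigma)=\Psi(t,x)$ satisfies

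$$
w\psi_{\tau\tau}=(p\psi')'-q\psi+2\gamma\psi_\tau'+\gamma'\psi_\tau, \tag{2}
$$

where a prime is $\partial_\sigma$. No boundary condition is imposed, which disposes of difficulty (2).

We treat the potentials

$$
q=\ell(\ell+1)+(1-s^2)\sigma,\qquad q=\frac{2\lambda^2(\lambda+1)+3\lambda^2\sigma+\frac92\lambda\sigma^2+\frac94\sigma^3}{(\lambda+\frac32\sigma)^2}.
$$

The first is the scalar ($s=0$, $\ell\ge0$) or Regge–Wheeler ($s=2$, $\ell\ge2$) potential. The second is Zerilli's, with $\lambda=(\ell-1)(\ell+2)/2$ and $\ell\geq2$. In all cases $q$ is holomorphic near the closed unit disc, $q(0)=\ell(\ell+1)$, and $q\ge c\sigma$ on $[0,1]$.

Throughout, $C$ and $c$ are positive constants depending only on the potential, the orbit and the source. A subscript indicates further dependence.

### 2.2 Weak-form solutions

We assume the following.

**(H)** The worldline $x_p$ is real analytic and $T$-periodic, with $|\dot x_p|<1$. For some real $\omega_0$, the functions $e^{i\omega_0t}F$ and $e^{i\omega_0t}G$ are analytic and $T$-periodic.

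This holds for every bound geodesic, of any eccentricity, with $\omega_0=m\Omega_\phi$ [11]. On the worldline $d\tau/dt=1-2\gamma\dot x_p>0$, so the orbit is an analytic periodic curve $\sigma=\xi(\tau)$.

Write $\Psi^-$ for the field on the side $\sigma<\xi$ and $\Psi^+$ for the field on the side $\sigma>\xi$. Let $g=\Psi^+-\Psi^-$. Matching the coefficients of $\delta'$ and $\delta$ in (1) gives, on the worldline,

$$
(1-\dot x_p^2)\,g=-F,\qquad (1-\dot x_p^2)\,g_x+2\dot x_p\frac{dg}{dt}+\ddot x_p\,g=-G. \tag{3}
$$

The target is the outgoing steady-state solution, which is the retarded field computed by frequency-domain codes:

$$
\Psi^\pm=\sum_{j\in\mathbb Z}Z_j^\pm e^{-i\omega_jt}R_j^\pm(x),\qquad \omega_j=\omega_0+2\pi j/T. \tag{4}
$$

Here $R_j^\pm$ solve $R_{xx}=(V-\omega_j^2)R$, with $R_j^-\sim e^{i\omega_jx}$ at infinity and $R_j^+\sim e^{-i\omega_jx}$ at the horizon. If $\omega_j=0$, they are the static solutions regular at those ends. These are the extended homogeneous solutions of Barack, Ori and Sago [10].

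Let $\mathbf u^\pm=(\psi^\pm,\psi^\pm_\tau)$ and $\mathbf g=\mathbf u^+-\mathbf u^-$, and let $\mathbf u$ be the field glued along the worldline. Fix $I=[\sigma_a,\sigma_b]\subset(0,1)$ containing the range of $\xi$ in its interior.

**Proposition 1.** *Under (H), equation (1) has a solution of the form (4). There are $A,B_0\ge1$ and $\rho\in(0,1]$ such that the following hold for $|\operatorname{Im}\tau|\le\rho$.*

*(i) The field $\mathbf u^-$ is smooth on $[0,\sigma_b]$ and $\mathbf u^+$ is smooth on $[\sigma_a,1]$. Both are holomorphic in $\tau$, solve (2), and satisfy*

$$
[\sigma(1-\sigma)]^{m/2}\,|\partial_\sigma^m\mathbf u^\pm|\le AB_0^m\,(m!)^{3/2},\qquad m\ge0.
$$

*(ii) The function $\mathbf g$ is holomorphic, with $|\mathbf g|\le A$, for complex $\sigma$ within distance $\rho$ of $I$. The function $\xi$ is holomorphic, with $|\dot\xi|\le B_0$.*

The proof is in Appendix A. It makes the convergence argument of [10] quantitative. Gevrey regularity of outgoing solutions is familiar in the theory of resonances [13]; here it is needed uniformly in the frequency.

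The jumps $J_m(\tau)=\partial_\sigma^mg(\tau,\xi(\tau))$ are known before the evolution starts. Equation (3) gives $J_0$ and $J_1$. Substituting $\sum J_m(\sigma-\xi)^m/m!$ in (2) gives the recurrence of [1,3,5]. In it, $J_{m+2}$ has the coefficient $w\dot\xi^2+2\gamma\dot\xi-p$, which is nonzero on a timelike curve. Thus we can compute the Taylor polynomial of $\mathbf g$ at the particle,

$$
\mathbf g_M(\tau,\sigma)=\sum_{m=0}^M\big(J_m,\ \dot J_m-\dot\xi J_{m+1}\big)\frac{(\sigma-\xi(\tau))^m}{m!}. \tag{5}
$$

## 3. Numerical weak-form solutions

### 3.1 Reduction to first order and decay of junk radiation: resolving difficulty (4)

Write (2) as $\mathbf u_\tau=\mathcal L\mathbf u$. Let $\sigma_0,\dots,\sigma_N$ be the Gauss–Legendre nodes of $[0,1]$, and let $I_N$ be interpolation onto the space $\mathbb P_N$ of polynomials of degree at most $N$. We identify a nodal vector $U$ with its interpolant $(\psi,\Pi)$. The collocation matrix $L$ sends $U$ to the nodal values of $\mathcal LI_NU$.

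Let $\|\cdot\|$ be the $L^2(0,1)$ norm. Let $(\cdot,\cdot)_N$ be the Gauss quadrature inner product, which is exact for integrands of degree $2N+1$. The discrete energy is

$$
\|U\|_E^2=\int_0^1\big(w|\Pi|^2+p|\psi'|^2\big)\,d\sigma+(q\psi,\psi)_N.
$$

We use the standard inverse inequalities [15] for $v\in\mathbb P_N$:

$$
\begin{gathered}
\|v\|_\infty\le(N+1)\|v\|,\qquad \|v'\|_\infty\le2N^2\|v\|_\infty,\qquad \|v'\|\le CN^2\|v\|,\\
\|\sqrt p\,v'\|\le CN\|v\|,\qquad \|v\|\le CN\|\sqrt\sigma\,v\|.
\end{gathered} \tag{6}
$$

The last follows from the first by splitting the integral at $\sigma=\frac12(N+1)^{-2}$. With $|U|_\infty$ the largest nodal modulus, they give

$$
\|U\|_E\le CN|U|_\infty,\qquad \|I_NU\|\le CN\|U\|_E. \tag{7}
$$

**Proposition 2.** *For every $N$ we have $\|L\|_E\le CN^2$ and*

$$
\operatorname{Re}\langle LU,U\rangle_E=-\tfrac12\big(|\Pi(0)|^2+|\Pi(1)|^2\big). \tag{8}
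$$

*There is $N_0$ such that for $N\ge N_0$ there is an inner product with*

$$
\|U\|_E^2\le\|U\|_*^2\le3\|U\|_E^2,\qquad \operatorname{Re}\langle LU,U\rangle_*\le-\eta\|U\|_*^2,\qquad \eta=cN^{-4}. \tag{9}
$$

The proof is in Appendix B. Identity (8) alone would let the error bound grow linearly in time. Estimate (9) removes this growth and forces the initial error to decay.

### 3.2 Discontinuous spatial discretisation with frozen sides: resolving difficulty (1)

Let $\tau_n=nh$ and $\xi_n=\xi(\tau_n)$. Let $\theta^n$ be the diagonal matrix with entry $1$ at the nodes $\sigma_i>\xi_n$ and $0$ at the others. For $M\le N$, on the whole step $[\tau_n,\tau_{n+1}]$ we use

$$
\dot U=LU+S(\tau),\qquad S=(\theta^nL-L\theta^n)\,\mathbf g_M(\tau), \tag{10}
$$

with $\mathbf g_M$ evaluated at the nodes.

This is the source of [1,4], except that $\theta^n$ does not change during the step. A node overtaken by the particle therefore continues to carry the extension of the field from its original side. Such use of extended values is in the spirit of the ghost fluid method [17] and of [10].

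Accordingly, let $X^n(\tau)$ be the vector with entries $\mathbf u^-(\tau,\sigma_i)$ for $\sigma_i\le\xi_n$ and $\mathbf u^+(\tau,\sigma_i)$ for $\sigma_i>\xi_n$. Define

$$
\mathbf f^n(\tau,\sigma)=\begin{cases}\mathbf u^-(\tau,\sigma),&\sigma\le\xi_n,\\ \mathbf u^+(\tau,\sigma)-\mathbf g_M(\tau,\sigma),&\sigma>\xi_n.\end{cases}
$$

The nodal values of $\mathbf f^n$ are $X^n-\theta^n\mathbf g_M$, and $L$ is exact on $\mathbf g_M$. Hence the defect $d=\dot X^n-LX^n-S$ has entries

$$
d_i(\tau)=\big[\mathcal L(\mathbf f^n-I_N\mathbf f^n)\big](\sigma_i). \tag{11}
$$

For a function with a break at $\xi_n$, let $\|f\|_k$ be the supremum of its derivatives of order at most $k$ on both sides. This includes the one-sided limits and the end points. Put $\epsilon_k(f)=\|f-I_Nf\|_k$.

**Lemma 3.** *If $f\in H^m(0,1)$ and $2k+2\le m\le N/2$, then*

$$
\epsilon_k(f)\le C_kN^{4k+3}(\sqrt2/N)^m\,|f|_m,\qquad |f|_m:=\big\|[\sigma(1-\sigma)]^{m/2}f^{(m)}\big\|.
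$$

*For $0\le j\le N/2$, with $0^0=1$,*

$$
\epsilon_k\big((\sigma-\xi_n)_+^j\big)\le C_kN^{4k+3}(j/N)^j.
$$

*Proof.* By (6) and the exactness of the quadrature, $\|I_Nf\|_k\le C_kN^{2k+1}\|f\|_0$.

The coefficients of $f$ in the orthonormal Legendre basis satisfy the classical identity [16]

$$
|f|_m^2=\sum_{n\ge m}\frac{(n+m)!}{(n-m)!}\,|\hat f_n|^2.
$$

For $n>N$ the factorial ratio is at least $(n^2/2)^m$, so $|\hat f_n|\le(\sqrt2/n)^m|f|_m$. The $n$-th basis polynomial has $\|\cdot\|_k\le C_kn^{2k+1/2}$. The tail of the series therefore has $\|\cdot\|_k$-norm at most $C_kN^{2k+3/2}(\sqrt2/N)^m|f|_m$. Applying $1-I_N$ to the tail gives the first claim.

For a truncated power with $j\ge2k+2$, take $m=j$ and use $|f|_j\le2^{-j}j!$. For $j\le2k+1$, use $\epsilon_k\le C_kN^{2k+1}$. ∎

**Lemma 4.** *There is $B\ge1$ with the following property. Let $k\geq2$, $M\ge2k+1$, $BM^{3/2}\le N$ and $Bh\le1$, and put*

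$$
\mathcal E=(BM^{3/2}/N)^M+(Bh)^M.
$$

*Then, for every $n$ and every complex $\tau$ within distance $h$ of $[\tau_n,\tau_{n+1}]$,*

$$
\epsilon_k(\mathbf f^n(\tau))\le C_kN^{4k+3}\mathcal E,\qquad |d(\tau)|_\infty\le CN^{11}\mathcal E.
$$

*Moreover, $\big|(\theta^{n+1}-\theta^n)(\mathbf g-\mathbf g_M)(\tau_{n+1})\big|_\infty\le Ch\mathcal E$.*

*Proof.* Let $\kappa=\max(2B_0h,M/N)$. For $B$ large we have $\kappa\le\rho/8$ and $M+1\le N/2$.

Since $|\xi(\tau)-\xi_n|\le\kappa$, Proposition 1(ii) bounds $\mathbf g$ by $A$ on the disc of radius $\rho/2$ about $\xi(\tau)$. Hence

$$
|\mathbf g-\mathbf g_M|\le2A(2y/\rho)^{M+1}\qquad\text{for }|\sigma-\xi(\tau)|\le y\le\rho/4. \tag{12}
$$

Let $\alpha_j$ be the Taylor coefficients of $\mathbf g-\mathbf g_M$ at $\xi_n$. Cauchy's estimate on $|\sigma-\xi_n|=\kappa$ gives $|\alpha_j|\le2A(4\kappa/\rho)^{M+1}\kappa^{-j}$.

The function $\mathbf f^n-\sum_{j\le M}\alpha_j(\sigma-\xi_n)_+^j$ belongs to $H^{M+1}$. Its derivative of order $M+1$ equals $\partial_\sigma^{M+1}\mathbf u^\pm$ on the two sides. Lemma 3 and Proposition 1(i) now yield

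$$
\epsilon_k(\mathbf f^n)\le C_kN^{4k+3}\Big[(4B_0M^{3/2}/N)^{M+1}+(M+1)(4\kappa/\rho)^{M+1}\Big].
$$

This is the first claim for $B$ large. The second is the case $k=2$, by (11).

Finally, a node that changes side lies within $B_0h$ of $\xi_{n+1}$, so (12) gives the third claim. ∎

### 3.3 Hermite time integration of arbitrary order: resolving difficulty (3)

For $K\ge1$ define

$$
c_j=\frac{K!\,(2K-j)!}{j!\,(2K)!\,(K-j)!},\qquad P(z)=\sum_{j=0}^Kc_jz^j,\qquad Q(z)=P(-z),
$$

$$
P_j(z)=\sum_{i=j+1}^Kc_iz^{i-1-j},\qquad Q_j(z)=\sum_{i=j+1}^K(-1)^ic_iz^{i-1-j}.
$$

Repeated integration by parts gives Hermite's classical formula

$$
\sum_{j=0}^Kc_jh^j\big[(-1)^jy^{(j)}(\tau_{n+1})-y^{(j)}(\tau_n)\big]=\frac{(-1)^K}{(2K)!}\int_{\tau_n}^{\tau_{n+1}}(\tau-\tau_n)^K(\tau_{n+1}-\tau)^Ky^{(2K+1)}\,d\tau. \tag{13}
$$

We drop the right side and eliminate the derivatives using (10). With all polynomials evaluated at $hL$, one step of the scheme is

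$$
\boxed{\begin{aligned}U_{n+1}={}&Q^{-1}P\,U_n+\sum_{j=0}^{K-1}h^{j+1}Q^{-1}\big[P_jS^{(j)}(\tau_n)-Q_jS^{(j)}(\tau_{n+1})\big]\\&+(\theta^{n+1}-\theta^n)\,\mathbf g_M(\tau_{n+1}).\end{aligned}} \tag{14}
$$

The last term moves each overtaken node to its new side. It replaces all the time-jump corrections of [1,2,5]. Turning points and repeated crossings within a step need no special treatment. As in `DiscoTEX`, the matrices are computed once.

The output is the discontinuous interpolant

$$
\mathbf u_N(\tau_n,\sigma)=I_N(U_n-\theta^n\mathbf g_M)(\sigma)+\Theta(\sigma-\xi_n)\,\mathbf g_M(\tau_n,\sigma), \tag{15}
$$

where $\Theta$ is the Heaviside function.

**Lemma 5.** *Let $N\ge N_0$, $K\ge1$ and $h>0$. Then, with polynomials evaluated at $hL$,*

$$
\|Q^{-1}P\|_*\le e^{-\nu h},\qquad \|Q^{-1}\|_*\le1,\qquad \|Q^{-1}P_j\|_*,\ \|Q^{-1}Q_j\|_*\le\frac{3}{2^j\,j!},
$$

*where $\nu=cN^{-4}(1+hN^2)^{-2}$ and $c\le1$ is independent of $K$.*

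The proof is in Appendix C.

### 3.4 Convergence for all times

**Theorem 6.** *Assume (H). There are constants $N_0$ and $B$, and for each $k\ge2$ a constant $C_k$, with the following property. Suppose*

$$
N\ge N_0,\qquad K\ge1,\qquad M\ge2k+1,\qquad BM^{3/2}\le N,\qquad Bh\le1.
$$

*Then for every initial vector $U_0$ and every $n\ge0$,*

$$
\|\mathbf u_N(\tau_n)-\mathbf u(\tau_n)\|_k\le C_kN^{4k+22}\Big[e^{-\nu\tau_n}|U_0-X^0(0)|_\infty+\Big(\frac{BM^{3/2}}N\Big)^M+(Bh)^M+(Bh)^{2K}\Big].
$$

*The constants do not depend on $n$, $N$, $M$, $K$, $h$ or $U_0$.*

*Proof.* Let $e_n=U_n-X^n(\tau_n)$. The vector $X^n$ is holomorphic in $\tau$ and satisfies $\dot X^n=LX^n+S+d$. Also,

$$
X^{n+1}(\tau_{n+1})-X^n(\tau_{n+1})=(\theta^{n+1}-\theta^n)\,\mathbf g(\tau_{n+1}).
$$

Apply (13) to $y=X^n$, call its right side $\delta_n$, and subtract from (14). This gives

$$
\begin{aligned}e_{n+1}={}&Q^{-1}Pe_n-Q^{-1}\delta_n-\sum_{j<K}h^{j+1}Q^{-1}\big[P_jd^{(j)}(\tau_n)-Q_jd^{(j)}(\tau_{n+1})\big]\\&+(\theta^{n+1}-\theta^n)(\mathbf g_M-\mathbf g)(\tau_{n+1}).\end{aligned}
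$$

We bound the three inhomogeneous terms in turn.

*The Hermite remainder.* By Proposition 1 and Cauchy's estimate, $|\partial_\tau^{2K+1}X^n|_\infty\le A(2K+1)!\,\rho^{-2K-1}$. Hence

$$
|\delta_n|_\infty\le A\,\frac{(K!)^2}{(2K)!}\Big(\frac h\rho\Big)^{2K+1}\le Ch(Bh)^{2K}.
$$

*The defect.* Cauchy's estimate on circles of radius $h$, with Lemma 4 and (7), gives $h^j\|d^{(j)}\|_*\le C\,j!\,N^{12}\mathcal E$ at both ends of the step. By Lemma 5, the sum over $j$ has norm at most $ChN^{12}\mathcal E\sum_j2^{-j}$.

*The change of sides.* By Lemma 4 and (7), the last term has norm at most $ChN\mathcal E$.

Altogether,

$$
\|e_{n+1}\|_*\le e^{-\nu h}\|e_n\|_*+ChN^{12}\big[\mathcal E+(Bh)^{2K}\big].
$$

Since $h\le1$, we have $h\sum_{j\ge0}e^{-\nu hj}\le2/\nu\le CN^8$. Therefore

$$
\|e_n\|_*\le e^{-\nu\tau_n}\|e_0\|_*+CN^{20}\big[\mathcal E+(Bh)^{2K}\big].
$$

By (15), $\mathbf u_N-\mathbf u=I_Ne_n+(I_N\mathbf f^n-\mathbf f^n)$ at $\tau=\tau_n$. Inequalities (6) and (7) give $\|I_Ne_n\|_k\le C_kN^{2k+2}\|e_n\|_*$, and Lemma 4 bounds the other term. ∎

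The same estimates apply to a shorter final step, so the theorem covers every output time $\tau\geq0$.

## 4. Applications to numerical black hole perturbation theory

### 4.1 Choice of the numerical parameters

The theorem gives scaling laws for the four parameters that are calibrated in [1].

**Corollary 7.** *Take*

$$
M=\lfloor(N/2B)^{2/3}\rfloor,\qquad K=\lceil M/2\rceil,\qquad h=\frac1{2B},\qquad U_0=0.
$$

*For each $k$ and all sufficiently large $N$,*

$$
\sup_{\tau\ge N^9}\|\mathbf u_N(\tau)-\mathbf u(\tau)\|_k\le C_k\,e^{-cN^{2/3}}.
$$

*With exact initial data the supremum may be taken over all $\tau\ge0$.*

*Proof.* The last three terms in the bracket of Theorem 6 are each at most $2^{-M}$. For $\tau\ge N^9$ the first is at most $Ae^{-cN}$, and with exact data it vanishes. The power of $N$ is absorbed by reducing $c$. ∎

The norm $\|\cdot\|_k$ controls $\psi$ and $\psi_\tau$ at both boundaries, and hence the waveform and the fluxes. It also controls the one-sided derivatives at the particle, from which each mode of the metric perturbation and of the self-force is built [1,11]. No switch-on of the source is needed, and trivial data leave no persistent error in the jumps of the kind discussed in [7].

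Accuracy $\varepsilon$ requires $N=O(\log^{3/2}(1/\varepsilon))$ and $M,K=O(\log(1/\varepsilon))$, with a fixed time step. Given the Taylor coefficients of $\xi$, $J_0$ and $J_1$, a step takes a number of operations polynomial in $N$, $M$ and $K$. Both the cost per orbit and the waiting time are therefore polylogarithmic in $1/\varepsilon$.

### 4.2 The exponent 2/3 is optimal

Let

$$
E_N=\sup_{\tau\in\mathbb R}\ \inf_{v\in\mathbb P_N}\ \max_{0\le\sigma\le\sigma_a}|\psi(\tau,\sigma)-v(\sigma)|.
$$

**Theorem 8.** *Assume (H), and suppose the mode radiates to infinity, meaning that $Z_j^-\neq0$ for some $\omega_j\ne0$. Then there is $C$ such that $E_N\ge e^{-CN^{2/3}}$ for infinitely many $N$.*

The proof is in Appendix D.

The obstruction lies at null infinity, not at the particle. It applies equally to a multi-domain method that follows the particle and uses a polynomial in $\sigma$ on its outer domain. Keeping the grid fixed thus costs nothing in the exponent. The theorem does not cover resolution-dependent coordinate maps, such as analytic mesh refinement [23].

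## 5. Conclusion

We have given a fixed-grid discontinuous collocation scheme of arbitrary order which needs no crossing times and has no Courant restriction. For every bound geodesic it converges to the retarded field at the rate $e^{-cN^{2/3}}$, uniformly for all late times and from arbitrary initial data. The exponent is the best possible for polynomials in $\sigma$.

The results have the following limits.

- They concern exact arithmetic, and no numerical experiments are reported.
- The constants depend on $\ell$ and on the orbit, so we make no claim about the sum over modes.
- The constants in (9) come from a compactness argument and are not explicit. The powers of $N$ have not been optimised.
- Chebyshev nodes, inspiralling orbits and the Kerr background are not treated.

## Appendix A. Complementary work to Section 2: proof of Proposition 1

The nonzero frequencies $\omega_j$ are bounded away from zero. All constants below are uniform in them.

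At most one frequency vanishes. For it, equation (2) reduces to $(pu')'=qu$, with exponents $\ell,-\ell-1$ at $\sigma=0$ and $0,0$ at $\sigma=1$. So $R^-$ is analytic on $[0,1)$ and $R^+$ on $(0,1]$. They are independent, since a solution regular at both ends has $\int p|u'|^2+q|u|^2=0$. This term obeys all the claimed bounds, and from now on $\omega\neq0$.

### A.1 Radial solutions

The potential $V$ is integrable in $x$. Grönwall's inequality for the vector $(R,R_x/\omega)$ bounds $R^\pm$ on the real axis. Applying it again along vertical segments gives

$$
|R^\pm|+|R_x^\pm/\omega|\le Ce^{|\omega||\operatorname{Im}x|} \tag{A.1}
$$

in a fixed complex neighbourhood of any compact interval.

At $+\infty$ we have $R^+\sim\alpha e^{-i\omega x}+\beta e^{i\omega x}$, with $|\alpha|^2-|\beta|^2=1$ by flux conservation. The Wronskian $W$ of $R^+$ and $R^-$ therefore satisfies $|W|\ge2|\omega|$.

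### A.2 Amplitudes

The worldline has speed bounded below $1$, so it is a Cauchy curve for evolution in the $x$ direction. The homogeneous equation thus has a unique smooth solution $g$ on $\mathbb R^2$ with data (3). By uniqueness, $e^{i\omega_0t}g$ is $T$-periodic.

Write $g=\sum_je^{-i\omega_jt}g_j(x)$. Each $g_j$ solves the radial equation, and we define the amplitudes by $g_j=Z_j^+R_j^+-Z_j^-R_j^-$.

For $\varphi=e^{i\omega_jt}R_j^\pm(x)$, the one-form

$$
(\varphi g_x-g\varphi_x)\,dt+(\varphi g_t-g\varphi_t)\,dx
$$

is closed and $T$-periodic. Its integral over one period of a line $x=\text{const}$ has modulus $T|WZ_j^\mp|$. The same integral can be taken along the worldline, where the integrand is analytic and periodic by (3).

Choose $b>0$ so small that the data are holomorphic and $|\dot x_p|\le v<1$ for $|\operatorname{Im}t|\le b$. Shift the contour to $\operatorname{Im}t=b\operatorname{sgn}\omega_j$. There $|\operatorname{Im}x_p|\le vb$, so (A.1) gives

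$$
|Z_j^\pm|\le Ce^{-(1-v)b|\omega_j|}. \tag{A.2}
$$

The series (4) therefore converge with all their derivatives, and their difference is $g$. By (3), the glued field solves (1).

In the hyperboloidal chart, $\psi^\pm=\sum Z_j^\pm e^{-i\omega_j\tau}u_j^\pm(\sigma)$ with $u^\pm=e^{i\omega H}R^\pm$. By (A.1), for small $\varepsilon$,

$$
|u^\pm|\le Ce^{C\varepsilon|\omega|} \tag{A.3}
$$

within complex distance $\varepsilon$ of a given compact subinterval of $(0,1)$. It remains to treat the two ends.

### A.3 The horizon

Write $R^+=e^{-i\omega x}\beta(\sigma)$, so that $(p\beta')'+i\omega\beta'=q\beta$ and $\beta(1)=1$. Expand $\beta$ and $q$ in powers of $1-\sigma$, with coefficients $\beta_n$ and $\tilde q_n$. Then

$$
(n+1)(n+1-i\omega)\beta_{n+1}=2n(n+1)\beta_n-(n^2-1)\beta_{n-1}+\sum_{j\le n}\tilde q_j\beta_{n-j}.
$$

Since $|n+1-i\omega|\ge n+1$, induction gives $|\beta_n|\le C^n$ uniformly in $\omega$. As $u^+=e^{i\omega(\ln\sigma-1/\sigma)}\beta$, the bound (A.3) for $u^+$ extends to a neighbourhood of $[\sigma_a,1]$.

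### A.4 Null infinity

Write $R^-=e^{i\omega x}a(\sigma)$. Then $u^-=(1-\sigma)^{i\omega}a$, and

$$
\mathcal Da:=(pa')'-i\omega a'-qa=0.
$$

With $q=\sum q_j\sigma^j$, the formal solution $\sum a_n\sigma^n$ satisfies $a_0=1$, $a_{-1}=0$ and

$$
i\omega(n+1)a_{n+1}=n(n+1)a_n-(n^2-1)a_{n-1}-\sum_{j\le n}q_ja_{n-j}. \tag{A.4}
$$

Because $\sum|q_j|<\infty$, induction gives $|a_n|\le C^nn!$.

For $n\ge1$ let $s_n=\sum_{j<n}a_j\sigma^j$. Then $\mathcal Ds_n$ vanishes to order $n-1$ at $0$, and Schwarz's lemma gives

$$
|\mathcal Ds_n|\le(1+|\omega|)\,C^n\,n!\,|\sigma|^{n-1}\qquad\text{for }|\sigma|\le1.
$$

We estimate the remainder by the usual Volterra method [21]. Put $z=1/\sigma$, so that $x=\frac12(z+\ln(z-1))$. For $\operatorname{Re}z>1$ consider

$$
y(z)=\int_z^{z+i\infty\operatorname{sgn}\omega}\frac{e^{2i\omega(x(\zeta)-x(z))}-1}{i\omega}\,\big(qy-\mathcal Ds_n\big)(\zeta)\,\frac{d\zeta}{\zeta^2}.
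$$

On this vertical ray the exponential has modulus at most $1$, and $\int|d\zeta|/|\zeta|^2\le\pi/\operatorname{Re}z$. The Neumann series converges to a holomorphic solution with

$$
|y|\le C^{n+1}n!\,(\operatorname{Re}z)^{-n}.
$$

Differentiating gives $\mathcal Dy=-\mathcal Ds_n$. Thus $s_n+y$ solves $\mathcal D=0$ and tends to $1$ as $\sigma\to0^+$, so it equals $a$. The same bound for $a-s_n$ then holds for $n=0$, with $s_0=0$.

For real $0<\sigma\le\frac12$, the disc of radius $\sigma/2$ about $\sigma$ lies in $\operatorname{Re}z\ge2/(3\sigma)$. If $n\le m$, then $s_n^{(m)}=0$, and Cauchy's estimate gives

$$
|a^{(m)}(\sigma)|\le C^{m+1}\,m!\,n!\,\sigma^{n-m}.
$$

Taking $n=m$ shows that $a$ is smooth up to $\sigma=0$; its Taylor coefficients there are the $a_n$. Taking $n=\lceil m/2\rceil$ and using $(n!)^2\le(m+1)!$ gives

$$
\sigma^{m/2}|a^{(m)}|\le C^{m+1}(m!)^{3/2}.
$$

On $[0,\frac12]$, the $j$-th derivative of $(1-\sigma)^{i\omega}$ is at most $j!\,\varepsilon^{-j}e^{C\varepsilon|\omega|}$. By Leibniz's rule near $\sigma=0$, and by (A.3) elsewhere,

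$$
[\sigma(1-\sigma)]^{m/2}|\partial_\sigma^mu^\pm|\le C_\varepsilon^{m+1}(m!)^{3/2}e^{C\varepsilon|\omega|}
$$

on the respective intervals.

Finally choose $\varepsilon$, and then $\rho\le\varepsilon$, so that $\rho+C\varepsilon<(1-v)b$. By (A.2), these bounds and (A.3) can be summed over $j$ for $|\operatorname{Im}\tau|\le\rho$, even with the extra factor $\omega_j$ from $\partial_\tau$. The claim about $\xi$ follows from analyticity and periodicity, after reducing $\rho$. ∎

## Appendix B. Complementary work to Section 3.1: proof of Proposition 2

### B.1 The energy identity

Write $L(\psi,\Pi)=(\Pi,\chi)$. Every term of the collocation equation except $q\psi$ is a polynomial of degree at most $N+1$. So for all $v\in\mathbb P_N$,

$$
\int w\chi\bar v=\int(2\gamma\Pi'+\gamma'\Pi)\bar v-\int p\psi'\bar v'-(q\psi,v)_N. \tag{B.1}
$$

Taking $v=\Pi$ gives (8), because $\gamma(0)=\frac12=-\gamma(1)$. Taking $v=\chi$ and using (6) gives $\|L\|_E\le CN^2$.

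### B.2 A discrete Morawetz estimate

Let $\omega$ be real and $(i\omega-L)(\psi,\Pi)=(\phi_1,\phi_2)$. Then $\Pi=i\omega\psi-\phi_1$, and (B.1) becomes

$$
\int\big[-\omega^2w\psi-i\omega(2\gamma\psi'+\gamma'\psi)\big]\bar v+\int p\psi'\bar v'+(q\psi,v)_N=\int\Phi\bar v, \tag{B.2}
$$

where $\Phi=w(\phi_2+i\omega\phi_1)-2\gamma\phi_1'-\gamma'\phi_1$.

The imaginary part of (B.2) with $v=\psi$ gives

$$
|\omega|\big(|\psi(0)|^2+|\psi(1)|^2\big)\le2\|\Phi\|\|\psi\|. \tag{B.3}
$$

Next we use a multiplier of Morawetz type [24] which preserves the degree: $v=\mu\psi'$, with $\mu=\sigma-\frac12$. The four terms on the left of (B.2) have the following real parts.

- The term in $\omega^2$ gives $\frac12\int(2\sigma+\frac12)|\omega\psi|^2-\frac{\omega^2}2\big(|\psi(1)|^2+\frac12|\psi(0)|^2\big)$.
- The term in $i\omega$ gives $2\int\sigma\mu\operatorname{Re}(i\omega\psi\bar\psi')$.
- The term in $p$ gives $\frac12\int(p-\mu p')|\psi'|^2=\frac12\int\sigma(2\sigma^2-\frac52\sigma+1)|\psi'|^2$.
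- In the last term write $q=q(0)+O(\sigma)$. The constant part is integrated exactly, and its boundary term $\frac12q(0)[\mu|\psi|^2]_0^1$ is nonnegative. The whole term is therefore at least $-C\|\psi\|^2-C\|\psi\|\|\sqrt\sigma\psi'\|$.

The first three integrands add up to at least one half of the quadratic form in $(|\omega\psi|,\sqrt\sigma|\psi'|)$ with matrix

$$
\begin{pmatrix}2\sigma+\frac12&-2\sqrt\sigma\,|\mu|\\-2\sqrt\sigma\,|\mu|&2\sigma^2-\frac52\sigma+1\end{pmatrix}.
$$

Its determinant is $(2-\sigma)/4\ge\frac14$ and its trace lies in $(0,3]$. Both eigenvalues are therefore at least $\frac1{12}$.

By (B.3), the negative boundary term has modulus at most $\|\Phi\|\|\omega\psi\|$. By (6), the right side of (B.2) is at most $CN\|\Phi\|\|\sqrt\sigma\psi'\|$. Young's inequality now gives

$$
\|\omega\psi\|+\|\sqrt\sigma\psi'\|\le C\big(\|\psi\|+N\|\Phi\|\big). \tag{B.4}
$$

### B.3 Removal of the lower-order term

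We claim that $\|\psi\|\le CN\|\Phi\|$ for all real $\omega$ and all $N\ge N_0$.

Otherwise there are solutions of (B.2) with $N_j\to\infty$, $\|\psi_j\|=1$ and $N_j\|\Phi_j\|\to0$. By (B.4), their frequencies and the norms $\|\sqrt\sigma\psi_j'\|$ are bounded. Cauchy–Schwarz then gives

$$
|\psi_j(\sigma)|\le C\big(1+\sqrt{\ln(1/\sigma)}\big).
$$

Along a subsequence the frequencies converge to some $\omega$. Also $\psi_j\to\psi$ in $L^2$ and uniformly on each $[\delta,1]$, and $\sqrt\sigma\psi_j'\to\sqrt\sigma\psi'$ weakly. In particular $\|\psi\|=1$.

We pass to the limit in (B.2) for a fixed polynomial $v$ with $v(0)=0$. The quadrature term converges to $\int q\psi\bar v$. To see this, approximate $q\bar v$ uniformly by a fixed polynomial, for which the quadrature is eventually exact. Every test function in $C_c^\infty(0,1)$ is a $C^1$ limit of such $v$. Hence $e^{i\omega\tau}\psi$ solves (2) on $(0,1)$.

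*Case $\omega\ne0$.* By (B.3), $\psi(1)=0$. So the radial solution $R=e^{i\omega H}\psi$ tends to $0$ as $x\to-\infty$. Every nonzero radial solution is asymptotic there to a nontrivial combination of $e^{\pm i\omega x}$. Thus $\psi=0$.

*Case $\omega=0$.* Now $(p\psi')'=q\psi\in L^2$, so $p\psi'$ has limits at both ends. These limits vanish, because $\sqrt\sigma\psi'\in L^2$. In particular $p\psi'=O(\sqrt\sigma)$ at $0$. Integration by parts gives $\int p|\psi'|^2+q|\psi|^2=0$, so again $\psi=0$.

Both cases contradict $\|\psi\|=1$, which proves the claim.

### B.4 The strictly dissipative norm

For $|\omega|\le CN^2$, inequalities (6) and (7) give $\|\Phi\|\le CN^3\|(\phi_1,\phi_2)\|_E$. The claim and (B.4) then bound the resolvent by $CN^4$. For larger $|\omega|$, the bound on $\|L\|_E$ suffices. Thus

$$
\|(i\omega-L)^{-1}\|_E\le\Gamma:=CN^4\qquad\text{for all real }\omega.
$$

Together with (8), this places the spectrum of $L$ in the open left half-plane.

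We finish with a standard argument of Gearhart–Prüss type; compare [20]. With $\alpha=1/\Gamma$, the resolvent identity gives

$$
\|(i\omega-L)^{-1}U\|_E\le2\|(\alpha+i\omega-L)^{-1}U\|_E.
$$

By Plancherel's theorem and (8),

$$
\int_0^\infty\|e^{\tau L}U\|_E^2\,d\tau\le4\int_0^\infty e^{-2\alpha\tau}\|e^{\tau L}U\|_E^2\,d\tau\le2\Gamma\|U\|_E^2.
$$

Define

$$
\|U\|_*^2=\|U\|_E^2+\Gamma^{-1}\int_0^\infty\|e^{\tau L}U\|_E^2\,d\tau.
$$

This lies between $\|U\|_E^2$ and $3\|U\|_E^2$. Moreover,

$$
2\operatorname{Re}\langle LU,U\rangle_*=2\operatorname{Re}\langle LU,U\rangle_E-\Gamma^{-1}\|U\|_E^2\le-\frac{\|U\|_*^2}{3\Gamma}.
$$

This proves (9). ∎

## Appendix C. Complementary work to Section 3.3: proof of Lemma 5

We use three classical facts.

1. The zeros $z_1,\dots,z_K$ of the diagonal Padé denominator $Q$ have positive real part, and $|P|\le|Q|$ on $\operatorname{Re}z\le0$ [18, §IV.4].
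2. The function $|Q(iy)|^2$ is a polynomial in $y^2$ with positive coefficients and constant term $1$. This is the modulus formula for spherical Bessel functions [19, 10.1.27]. By the maximum principle, $|Q|\ge1$ on $\operatorname{Re}z\le0$.
3. If a matrix $Y$ is dissipative in some inner product, then $\|\varphi(Y)\|\le\sup_{\operatorname{Re}z\le0}|\varphi(z)|$ for rational $\varphi$. This is von Neumann's theorem [18, §IV.11].

Facts 2 and 3 give $\|Q^{-1}\|_*\le1$.

Since $c_{j+1}/c_j=(K-j)/[(j+1)(2K-j)]$, we have $c_j\le2^{-j}/j!$. Let $b=2(j+1)$ and $\operatorname{Re}z\le0$.

- If $|z|\le b$, then $|P_j(z)|\le e^{b/2}b^{-j-1}$.
- If $|z|\ge b$, the formula $P_j=z^{-j-1}\big(P-\sum_{i\le j}c_iz^i\big)$ gives $|P_j/Q|\le(1+e^{b/2})b^{-j-1}$.

The same estimates hold for $Q_j$. Stirling's inequality gives

$$
2\Big(\frac{e}{2(j+1)}\Big)^{j+1}\le\frac3{2^jj!},
$$

and fact 3 transfers this bound to the matrices.

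For the contraction estimate, factor

$$
Q^{-1}P=\prod_j(\bar z_j+hL)(z_j-hL)^{-1}.
$$

In any inner product,

$$
\|(\bar z_j+hL)v\|^2=\|(z_j-hL)v\|^2+4h\operatorname{Re}z_j\,\operatorname{Re}\langle Lv,v\rangle. \tag{C.1}
$$

We have $|z_j|>1$, since $|Q(z)-1|\le e^{1/2}-1<1$ on the unit disc. By (9), the squared $*$-norm of the $j$-th factor is therefore at most

$$
1-\frac{4h\eta\operatorname{Re}(1/z_j)}{(1+h\|L\|_*)^2}.
$$

Also $\sum_j1/z_j=c_1=\frac12$. Multiplying the factors gives

$$
\|Q^{-1}P\|_*\le\exp\big[-h\eta\,(1+h\|L\|_*)^{-2}\big].
$$

As $\|L\|_*\le CN^2$, the lemma follows. ∎

In the energy norm, (8) and (C.1) show that a source-free step loses energy only through the two boundaries, at every order. General energy laws for diagonal Padé schemes are due to Sun, Wei and Wu [14].

## Appendix D. Complementary work to Section 4.2: proof of Theorem 8

Let $\mathcal S$ be the class of formal series whose coefficients are $O(\varepsilon^mm!)$ for every $\varepsilon>0$. It is closed under addition, multiplication by convergent series, and the map $f\mapsto pf'$.

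Suppose the theorem fails. We show that the series of $a$ from Appendix A.4, at $\omega=\omega_j$, lies in $\mathcal S$, then that it converges, and finally that convergence is impossible.

### D.1 The series lies in $\mathcal S$

Averaging $e^{i\omega_j\tau}\psi^-$ over a period isolates $Z_j^-u_j^-$. So for every $\beta>0$ there are $v_N\in\mathbb P_N$ with

$$
|u_j^--v_N|\le C_\beta e^{-\beta N^{2/3}}\qquad\text{on }[0,\sigma_a].
$$

V. Markov's inequality [25] implies $\|v^{(m)}\|_\infty\le(2N^2/\sigma_a)^m\|v\|_\infty/m!$ for $v\in\mathbb P_N$ on this interval. Apply it to $v_N-v_{N-1}$ and sum. The $m$-th Taylor coefficient of $u_j^-$ at $0$ is then at most

$$
C_\beta\frac{(2/\sigma_a)^m}{(m!)^2}\sum_NN^{2m}e^{-\beta N^{2/3}}\le C_\beta'\Big(\frac{432}{\sigma_a\beta^3}\Big)^mm!.
$$

Here we used $N^{2m}\le(3m)!\,(2/\beta)^{3m}e^{\beta N^{2/3}/2}$ and $(3m)!\le27^m(m!)^3$. Since $\beta$ is arbitrary, the series of $a=(1-\sigma)^{-i\omega}u_j^-$ lies in $\mathcal S$.

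Chandrasekhar's transformation $R\mapsto(\mathcal W-\partial_x)R$ maps Zerilli solutions to Regge–Wheeler solutions [22, §26]. Here $\mathcal W$ is a real rational function of $\sigma$, regular at $0$. It sends $a$ to $(\mathcal W-i\omega)a+2pa'$, which is again in $\mathcal S$ and is nonzero at $0$. We may therefore assume $q=q_0+(1-s^2)\sigma$ with $s\in\{0,2\}$.

### D.2 The series converges

The recurrence (A.4) now reads

$$
i\omega(n+1)a_{n+1}=[n(n+1)-q_0]\,a_n-(n^2-s^2)\,a_{n-1}. \tag{D.1}
$$

For $n$ large, suppose $a_n\ne0$ and $|a_n|\ge2|a_{n-1}|$. Then

$$
|a_{n+1}|\ge\frac{n|a_n|}{4|\omega|}\ge2|a_n|.
$$

By induction $|a_n|\ge c^nn!$ for all large $n$, which is impossible in $\mathcal S$. Hence $|a_n|\le2|a_{n-1}|$ for all large $n$, and the series converges.

### D.3 Convergence is impossible

In the variable $z=1/\sigma$, the finite singular points of the radial equation are regular. They are $z=0$, with exponents $1\pm s$, and $z=1$, with exponents $\pm i\omega/2$.

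The monodromy $T_0$ about $z=0$ is therefore unipotent. The monodromy $T_1$ about $z=1$ has eigenvalues $e^{\mp\pi\omega}$.

Let $\bar a$ be the series with conjugated coefficients. As the series converges, $e^{i\omega x}a$ and $e^{-i\omega x}\bar a$ are eigenvectors of the monodromy $T_0T_1$ around a large circle. Their eigenvalues are also $e^{\mp\pi\omega}$. Comparing traces gives

$$
\operatorname{tr}\big[(T_0-1)T_1\big]=0.
$$

If $T_0\neq1$, then $T_0-1$ is nilpotent of rank one, and this identity says that $T_1$ preserves its kernel. If $T_0=1$, any eigenvector of $T_1$ is fixed by $T_0$. In both cases there is an eigenvector of $T_1$ fixed by $T_0$.

This vector is an eigenvector of $T_0T_1$ with the same eigenvalue. It is thus a multiple of $e^{i\omega x}a$ or of $e^{-i\omega x}\bar a$. By conjugation we may take the former.

It follows that $a$ is single-valued on $\mathbb C\setminus\{0,1\}$ and holomorphic at $z=1$ and $z=\infty$. At $z=0$ it has at most a simple pole, because $1-s\ge-1$. Hence $a=1+a_1\sigma$.

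Equation (D.1) with $n=0$ and $n=1$ now gives

$$
i\omega a_1=-q_0,\qquad (2-q_0)a_1=1-s^2.
$$

The first relation makes $a_1$ purely imaginary, whereas $1-s^2$ is real and nonzero. This contradiction proves the theorem. ∎

## References

[1] L. J. Gomes Da Silva, *DiscoTEX 1.0 … I: numerical black hole perturbation theory applications*, arXiv:2401.08758.

[2] L. J. Gomes Da Silva, *DiscoTEX 1.0 … II: extension to higher-orders of numerical convergence*, arXiv:2411.14399.

[3] L. J. Gomes Da Silva, R. Panosso Macedo, J. E. Thompson, J. A. Valiente Kroon, L. Durkan, O. Long, arXiv:2306.13153.

[4] C. Markakis, M. F. O'Boyle, P. D. Brubeck, L. Barack, *Discontinuous collocation methods and gravitational self-force applications*, arXiv:1406.4865.

[5] M. F. O'Boyle, C. Markakis, arXiv:2308.02385.

[6] S. E. Field, J. S. Hesthaven, S. R. Lau, Class. Quantum Grav. 26 (2009) 165010.

[7] S. D. Bishoyi, S. E. Field, G. Khanna, S. Gottlieb, M. Vishal, arXiv:2612.21898.

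[8] A. Vaswani, L. Barack, O. Long, R. Panosso Macedo, arXiv:2606.26339.

[9] Y. Ljungberg Rydin, M. Almquist, *Approximating moving point sources in hyperbolic partial differential equations*, arXiv:2201.08658.

[10] L. Barack, A. Ori, N. Sago, Phys. Rev. D 78 (2008) 084021.

[11] S. Hopper, C. R. Evans, Phys. Rev. D 82 (2010) 084010.

[12] M. Ansorg, R. Panosso Macedo, Phys. Rev. D 93 (2016) 124016; J. L. Jaramillo, R. Panosso Macedo, L. Al Sheikh, Phys. Rev. X 11 (2021) 031003.

[13] J. Galkowski, M. Zworski, *Outgoing solutions via Gevrey-2 properties*, arXiv:2004.07868, and the work of D. Gajic and C. Warnick cited there.

[14] Z. Sun, Y. Wei, K. Wu, *On energy laws and stability of Runge–Kutta methods for linear seminegative problems*, arXiv:2201.06501.

[15] C. Canuto, M. Y. Hussaini, A. Quarteroni, T. A. Zang, *Spectral Methods: Fundamentals in Single Domains*, Springer, 2006.

[16] C. Schwab, *p- and hp-Finite Element Methods*, Oxford University Press, 1998.

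[17] R. P. Fedkiw, T. Aslam, B. Merriman, S. Osher, J. Comput. Phys. 152 (1999) 457.

[18] E. Hairer, G. Wanner, *Solving Ordinary Differential Equations II*, 2nd ed., Springer, 1996.

[19] M. Abramowitz, I. A. Stegun, *Handbook of Mathematical Functions*, 1964.

[20] D. Wei, *Diffusion and mixing in fluid flow via the resolvent estimate*, Sci. China Math. 64 (2021) 507.

[21] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.

[22] S. Chandrasekhar, *The Mathematical Theory of Black Holes*, Oxford University Press, 1983.

[23] R. Panosso Macedo, B. Leather, N. Warburton, B. Wardell, A. Zenginoğlu, arXiv:2202.01794.

[24] C. S. Morawetz, Proc. R. Soc. Lond. A 306 (1968) 291.

[25] P. Borwein, T. Erdélyi, *Polynomials and Polynomial Inequalities*, Springer, 1995.
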